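\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}

\title{Multiplicities in the totally geodesic length spectrum of an arithmetic hyperbolic $3$-orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\HH{\mathbf{H}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\PP{\mathcal{P}}
\def\LT{\mathcal{L}^{TG}}
\def\pp{\mathfrak{p}}
\def\ff{\mathfrak{f}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

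\begin{document}

\begin{abstract}
Linowitz, Meyer and Pollack asked whether the lengths of the closed geodesics lying on totally geodesic surfaces determine the commensurability class of an arithmetic hyperbolic $3$-orbifold. We show that the answer depends on whether lengths are counted with multiplicity. With multiplicity, they determine the class of every congruence orbifold containing such a surface, among all hyperbolic $3$-orbifolds of finite volume. Without multiplicity the answer is no, and we identify exactly which classes contain manifolds with the same set of lengths. We also sharpen the same authors' count of orbifolds with short geodesics lying on no totally geodesic surface, obtaining its exact order for trace fields of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

The commensurability class of an arithmetic hyperbolic $3$-manifold can be recovered from several kinds of geometric data. Reid \cite{Reid} recovered it from the complex lengths of closed geodesics, and Chinburg, Hamilton, Long and Reid \cite{CHLR} from the rational multiples of their real lengths. McReynolds and Reid \cite{McR} recovered it from the totally geodesic surfaces, when there are any.

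Linowitz, Meyer and Pollack \cite{LMP} introduced an invariant which involves both geodesics and surfaces. By a closed geodesic of $M=\HH^3/\Gamma$ we mean a conjugacy class of loxodromic elements of $\Gamma$, primitive or not. Let $m_M(\ell)$ be the number of closed geodesics of length $\ell$ which lie on some finite area totally geodesic surface. The \textit{totally geodesic length spectrum} $\LT(M)$ is the multiset in which $\ell$ occurs $m_M(\ell)$ times.

\textit{Is the commensurability class of $M$ determined by $\LT(M)$ alone?}
Theorem A of \cite{LMP} determines the class from $\LT(M)$ together with the length of one loxodromic element which is not hyperbolic. The complex length of that element supplies the invariant trace field. We show that for congruence orbifolds the multiplicities already determine this field, so that the extra length is not needed.

\begin{mainthm}\label{thm:mult}
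Let $M$ be a congruence arithmetic hyperbolic $3$-orbifold containing a totally geodesic surface, and let $M'$ be any hyperbolic $3$-orbifold of finite volume. If $\LT(M)=\LT(M')$, then $M$ and $M'$ are commensurable. In fact, if they are not commensurable, then there are $c>0$ and arbitrarily large $\ell$ for which one of $m_M(\ell)$, $m_{M'}(\ell)$ is more than $c\log\ell$ times the other.
\end{mainthm}

The congruence orbifolds include all maximal arithmetic orbifolds and all those defined by the norm one group of an order. The orbifold $M'$ is not assumed to be congruence, or even arithmetic. The congruence hypothesis is used only in Proposition \ref{prop:lower}, and we have not been able to remove it. Thus the question remains open, with multiplicities, when \emph{both} arithmetic orbifolds are noncongruence.

\textit{What is left if the multiplicities are forgotten?}
Suppose that $M$ is arithmetic and contains a totally geodesic surface. Its invariant trace field $k$ is then quadratic over $F=k\cap\R$. The finite primes ramified in its quaternion algebra are those above a finite set $S$ of primes of $F$, each split in $k$. We call $(F,S)$ the \textit{type} of $M$. The type and $k$ together determine the commensurability class, and each type belongs to infinitely many classes.

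\begin{mainthm}\label{thm:sets}
Let $M_1,\dots,M_r$ be arithmetic hyperbolic $3$-orbifolds containing totally geodesic surfaces. The following are equivalent:
\begin{enumerate}
\item the sets $\Q\cdot\LT(M_i)$ coincide,
\item the $M_i$ have the same type,
\item there are congruence manifolds $M_i'$, commensurable with $M_i$, such that the multisets $\LT(M_i')$ have the same underlying set.
\end{enumerate}
Moreover, there are infinite families of pairwise incommensurable congruence manifolds, both closed and cusped, whose members have the same nonempty set of totally geodesic lengths.
\end{mainthm}

So if $\LT(M)$ is read as a set, the question of \cite{LMP} has a negative answer. The implication (i)$\Rightarrow$(ii) is essentially contained in the proof of \cite[Theorem A]{LMP}.

To prove Theorem \ref{thm:mult}, we observe that the multiplicity belonging to a real trace $t$ is governed by a class number of $k(\sqrt{t^2-4})$, and so by the value at $1$ of an $L$-function over $k$. We choose $t$ so that the small primes of $F$ split in $F(\sqrt{t^2-4})$ exactly when they split in $k$. This makes the $L$-value large for $k$ and bounded for any other fixed field. The link between multiplicities and class numbers is classical; see \cite{Sarnak, Marklof} for $3$-orbifolds, and \cite{BLS, Peter} for the resulting fluctuations on the modular surface. The method of producing large $L$-values in a quadratic family from congruence conditions and a zero density estimate is that of Montgomery and Weinberger \cite{MW}.

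\textit{How many orbifolds have short geodesics which avoid all of their surfaces?}
Theorem B of \cite{LMP} gives $\gg_n V^{1/2}/(\log V)^{1-2^{-(2n+1)}}$ incommensurable orbifolds of volume less than $V$ having $n$ such geodesics of length $O_\epsilon(n^{16+\epsilon})$. By taking all $n$ geodesics from one trace, we make the length bound absolute and find the correct power of $\log V$.

\begin{mainthm}\label{thm:short}
Fix $n\ge1$, $D\ge2$ and $x_0\ge 11/10$. Consider the arithmetic hyperbolic $3$-orbifolds of volume less than $V$, with invariant trace field of degree at most $D$, which have
\begin{enumerate}
\item infinitely many totally geodesic surfaces, and
\item at least $n$ primitive geodesics of length less than $x_0$ lying on no such surface.
\end{enumerate}
As $V\to\infty$, the number of commensurability classes of these orbifolds is $\asymp V^{1/2}/(\log V)^{3/4}$, with implied constants depending on $n$, $D$ and $x_0$.
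\end{mainthm}

\section{Notation}

For a number field $k$ we write $\OO_k$, $\Delta_k$ and $\Reg_k$ for its ring of integers, discriminant and regulator, and $\abs{\mathfrak a}$ for the norm of an ideal. A quadratic extension $K/k$ has relative discriminant $\Delta_{K/k}$ and quadratic character $\chi_{K/k}$. The Picard group of an $\OO_k$-order $R\subset K$ has order $h(R)$. For a quaternion algebra $B$, the reduced norm is $\nrd$ and the set of ramified finite primes is $\Ram_f(B)$.

All $3$-orbifolds are orientable and of finite volume, and totally geodesic surfaces are properly immersed and of finite area. A plane in $\HH^3$ is \textit{closed} if it covers such a surface; its $\Gamma$-orbit is then locally finite. A closed geodesic lies on a totally geodesic surface when its axis lies in a closed plane. A loxodromic element is \textit{hyperbolic} if its trace is real.

We write $f\asymp g$ if $f\ll g\ll f$. Implied constants may depend on the orbifolds, fields and levels that have been fixed, but never on $t$, $T$ or $Q$.

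\section{Arithmetic hyperbolic $3$-orbifolds and their real traces}

Our reference for this section is \cite{MR}. Let $k\subset\C$ be a number field with exactly one complex place, given by the inclusion. Let $B$ be a quaternion algebra over $k$ ramified at all real places, and let $\OO$ be a maximal order of $B$. We write $\Gamma^1_\OO$ for the image in $\PSL_2(\C)$ of the norm one group $\OO^1$, and $\Gamma^1_\OO(N)$ for the image of $\OO^1\cap(1+N\OO)$.

A lattice $\Gamma$ is \textit{arithmetic} if, after conjugation, it is commensurable with some $\Gamma^1_\OO$. It then lies in $B^\times/k^\times$, and the square of each of its elements lies in the norm one group of a maximal order. It is \textit{congruence} if it contains some $\Gamma^1_\OO(N)$. Commensurability classes correspond to pairs $(k,B)$, up to isomorphism and complex conjugation.

\begin{thm}[{\cite[Theorems 9.5.4 and 9.5.5]{MR}}]\label{thm:MR}
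An arithmetic orbifold arising from $(k,B)$ contains a totally geodesic surface if and only if $F=k\cap\R$ satisfies $[k:F]=2$ and $\Ram_f(B)$ is the set of primes above a finite set $S$ of primes of $F$ which split in $k$. It then contains infinitely many.
\end{thm}

The field $F$ is totally real; we put $g=[F:\Q]$ and let $\sigma$ range over its non-identity embeddings. By weak approximation, a given type $(F,S)$ admits infinitely many fields $k$. Define
\[ \TT=\TT(F,S)=\{t\in\OO_F: \abs t>2,\ \abs{\sigma(t)}<2\text{ for all }\sigma,\text{ no }\pp\in S\text{ splits in }F(\sqrt{t^2-4})\}. \]
For $t\in\TT$, let $\lambda_t$ be the root of $X^2-tX+1$ with $\abs{\lambda_t}>1$, and put
\[ \ell_t=2\log\abs{\lambda_t},\qquad L_t=F(\lambda_t),\qquad K_t=k(\lambda_t). \]
Since $t$ is its only conjugate outside $(-2,2)$, we have $F=\Q(t)$. The field $L_t$ is quadratic over $F$. The field $K_t$ is a totally imaginary quadratic extension of $k$ with $K_t\cap\R=L_t$. For each $j\geq1$, the trace $\lambda_t^j+\lambda_t^{-j}$ lies in $\TT$ and gives the same two fields. By the Albert--Brauer--Hasse--Noether theorem, $K_t$ embeds in $B$; conversely, the trace of every hyperbolic element of $\OO^1$ lies in $\TT$.

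\begin{lem}\label{lem:box}
There is a constant $C=C(F)$ such that, for every positive integer $q$ and every $T\ge Cq^g$, each residue class modulo $q\OO_F$ contains $\gg_F T/q^g$ elements $t$ with $T<t\le2T$ and $\abs{\sigma(t)}<1$ for all $\sigma$. For $T\geq1$, the number of $t\in\TT$ with $\abs t\le T$ is $O_F(T)$.
\end{lem}

\begin{proof}
By Dirichlet's theorem there is a unit $u$ with $\abs u\asymp T^{1/g-1}$ and $\abs{\sigma(u)}\asymp T^{1/g}$ for all $\sigma$. Multiplication by $u$ permutes the residue classes modulo $q$. It turns each of the two regions into a box whose sides are all $\asymp T^{1/g}$, where both lattice point estimates are immediate.
\end{proof}

\begin{lem}\label{lem:local}
Let $\pp$ be a prime of $F$ and $N\ge1$. There is a residue class modulo a power of $\pp$, contained in $2+N^2\OO_{F,\pp}$, on which $t^2-4$ has constant $\pp$-adic valuation and $\pp$ is inert in $F(\sqrt{t^2-4})$. The same holds with ``split'' in place of ``inert''.
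\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer and $u$ a local unit. For $a$ large and $t$ close to $2+N^2\pi^{2a}u$, the element $t^2-4=4(t-2)(1+(t-2)/4)$ has constant valuation and lies in the square class of $u$. Choose $u$ so that $F_\pp(\sqrt u)$ is the unramified quadratic extension, or take $u=1$.
\end{proof}

\section{Geometry background}

Part (i) of the next lemma is from \cite[\S4]{LMP}.

\begin{lem}\label{lem:hyp}
Let $M=\HH^3/\Gamma$ and let $\gamma\in\Gamma$ be loxodromic.
\begin{enumerate}
\item If the axis of $\gamma$ lies in a closed plane, then some power of $\gamma$ is hyperbolic.
\item If $M$ is arithmetic and contains a totally geodesic surface, and $\gamma$ is hyperbolic, then $\gamma$ preserves a closed plane containing its axis.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $P$ is such a plane, then all the planes $\gamma^jP$ contain the axis. By local finiteness, some power of $\gamma$ preserves $P$ and each of its sides. This power is hyperbolic.

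(ii) Some power of $\gamma$ is represented by an element $x\in\OO^1$, whose trace $t$ lies in $\TT$. Let $B^+$ be the quaternion algebra over $F$ ramified at the places $\sigma$, at $S$ and, if parity requires it, at one further prime inert in both $k$ and $L_t$. Then $B^+\otimes_Fk\cong B$, and $L_t$ embeds in $B^+$. By the Skolem--Noether theorem we may assume that $x\in B^+\subset B$. The norm one group of $B^+$ preserves a plane $P$, which contains the axis of $x$. The norm one units of an order of $B^+$ act on $P$ with finite coarea, and a finite index subgroup of them maps into $\Gamma$. Hence $P$ is closed. Finally, a hyperbolic element preserves every plane containing its axis.
\end{proof}

One might prefer to count only those $\gamma$ which preserve a closed plane containing their axis. Theorems \ref{thm:mult} and \ref{thm:sets} hold for that convention too, because our lower bounds use only hyperbolic elements.

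\begin{lem}\label{lem:nonarith}
If $M'$ is not arithmetic, then $\sum_{\ell\le x}m_{M'}(\ell)\ll e^x$.
\end{lem}

\begin{proof}
By Bader, Fisher, Miller and Stover \cite{BFMS} (see also Margulis and Mohammadi \cite{MM}), a nonarithmetic $M'$ has only finitely many totally geodesic surfaces. Choose a compact set $C\subset\HH^3$ meeting a translate of every loxodromic axis. Only finitely many closed planes $P_1,\dots,P_r$ meet $C$. Each class being counted has a representative $\gamma$ whose axis meets $C$ and lies in some $P_i$.

If $\gamma P_i=P_i$, then $\gamma$ belongs to a discrete group of isometries of $P_i$ and moves a point of $C\cap P_i$ by at most $x$. There are $O(e^x)$ such elements. Otherwise $\gamma P_i=P_j$ with $j\ne i$, and the axis is $P_i\cap P_j$. Each of these finitely many lines is the axis of $O(x+1)$ elements of length at most $x$.
\end{proof}

\begin{prop}\label{prop:type}
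If $M$ is arithmetic of type $(F,S)$, then $\Q\cdot\LT(M)=\Q\cdot\{\ell_t:t\in\TT(F,S)\}$, and this set determines $(F,S)$.
\end{prop}

\begin{proof}
An element counted by $\LT(M)$ has a hyperbolic power in $\Gamma^1_\OO$, by Lemma \ref{lem:hyp}(i). This gives one inclusion. Conversely, let $t\in\TT$ and embed $K_t$ in $B$. Then $\lambda_t$ lies in some maximal order, so a power of it lies in $\Gamma$, and Lemma \ref{lem:hyp}(ii) applies.

If $\ell>0$ belongs to $\Q\ell_t$, then for all sufficiently divisible $j$ we have $\Q(\cosh j\ell)=F$ and $\Q(e^{j\ell})=L_t$. So the set determines $F$ and the collection of fields $L_t$. By Lemmas \ref{lem:box} and \ref{lem:local}, $\TT$ is nonempty and each prime outside $S$ splits in some $L_t$. Thus $S$ is the set of primes which split in no $L_t$.
\end{proof}

\section{Class numbers and values of $L$-functions}

Let $K$ be a totally imaginary quadratic extension of $k$, and put $\chi=\chi_{K/k}$. An $\OO_k$-order $R\subset K$ of conductor $\ff\subset\OO_k$ has discriminant $\ff^2\Delta_{K/k}$. The number of roots of unity in $K$ is bounded in terms of $k$. The formula for the class number of an order and the analytic class number formula therefore give
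\begin{equation}\label{eq:class}
h(R)\asymp_k\frac{\abs{\ff^2\Delta_{K/k}}^{1/2}\,L(1,\chi)}{\Reg_K\,[\OO_K^\times:R^\times]}\prod_{\pp\mid\ff}\left(1-\frac{\chi(\pp)}{\abs\pp}\right).
\end{equation}
The unit rank of $K$ exceeds that of $k$ by one, so the units of relative norm one have rank one.

\begin{lem}\label{lem:reg}
Let $\eta\in\OO_K^\times$ have relative norm one, with $\abs\eta>1$. Then
\[ \Reg_K\,[\OO_K^\times:\OO_k^\times\eta^\Z]\asymp_k\log\abs\eta. \]
If $\eta$ generates the norm one units modulo torsion, then $\Reg_K\asymp_k\log\abs\eta$.
\end{lem}

\begin{proof}
List first the two places of $K$ above the complex place of $k$. The logarithmic embedding sends $\eta$ to $2\log\abs\eta\,(1,-1,0,\dots,0)$, which is orthogonal to the image of $\OO_k^\times$. Comparing covolumes gives the first claim. If $\iota$ is the nontrivial automorphism of $K/k$, then every unit satisfies $u^2=\Norm_{K/k}(u)\cdot u/\iota(u)$. Hence the index is bounded when $\eta$ is a generator.
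\end{proof}

An embedding $\varphi\colon R\to\OO$ is \textit{optimal} if $\varphi(K)\cap\OO=\varphi(R)$. Let $e(R)$ be the number of $\OO^\times$-conjugacy classes of optimal embeddings, and let $h_k^+$ be the narrow class number of $k$.

\begin{thm}[Eichler; see {\cite[Chapters 30 and 31]{Voight}}]\label{thm:eichler}
We have $e(R)\le2^{\#\Ram_f(B)}h(R)$. If $K$ embeds in $B$, the extension $K/k$ ramifies at some finite prime, and $R$ is maximal at each prime of $\Ram_f(B)$, then $e(R)\ge h(R)/h_k^+$.
\end{thm}

Indeed, the sum of the embedding numbers over the left orders of the $h_k^+$ right ideal classes of $\OO$ is $h(R)$ times the product of the local embedding numbers. When $K/k$ ramifies at a finite prime, the norm maps the Picard group of $R$ onto the narrow class group, and the terms of the sum are all equal.

We next need the standard approximation of $L(1,\chi)$ by a short Euler product; compare \cite[\S2]{GS} for $k=\Q$. It rests on the following zero density estimate, a weak form of \cite[Theorem 1.2]{TZ} (see also \cite[\S2]{Thorner}). For a fixed number field $k$ there is a constant $A$ such that, for $Q,H\ge2$ and $0<\delta\le1/2$,
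\begin{equation}\label{eq:density}
\sum_{\abs{\Delta_{K/k}}\le Q}\#\{\rho: L(\rho,\chi_{K/k})=0,\ \Re\rho\ge1-\delta,\ \abs{\Im\rho}\le H\}\ll_k(QH)^{A\delta}(\log QH)^A.
\end{equation}
The sum is over quadratic extensions $K/k$.

\begin{prop}\label{prop:euler}
For large $Q$, all but $O_k(Q^{1/8})$ of the quadratic extensions $K/k$ with $\abs{\Delta_{K/k}}\le Q$ satisfy
\[ \log L(1,\chi_{K/k})=\sum_{\abs\pp\le\log Q}\frac{\chi_{K/k}(\pp)}{\abs\pp}+O_k(1). \]
\end{prop}

\begin{proof}
Fix $\delta<1/2$ with $A\delta<1/10$, and take $H=\log Q+2$. By \eqref{eq:density}, all but $O(Q^{1/8})$ of the functions $L(s,\chi)$ have no zero in the region considered there. For these, the convexity bound and the Borel--Carath\'eodory theorem give $\log L(s,\chi)\ll\log Q$ when $\Re s\ge1-\delta/2$ and $\abs{\Im s}\le\log Q$. Put $Y=(\log Q)^{2/\delta}$. Then
\[ \sum_{\pp}\sum_{j\ge1}\frac{\chi(\pp)^j}{j\abs\pp^j}e^{-\abs\pp^j/Y}=\frac1{2\pi i}\int_{\Re s=1}\log L(1+s,\chi)\,\Gamma(s)Y^s\,ds=\log L(1,\chi)+O(1), \]
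on moving the part of the contour with $\abs{\Im s}\le\log Q$ to $\Re s=-\delta/2$. The left side is $\sum_{\abs\pp\le Y}\chi(\pp)/\abs\pp+O(1)$. By Mertens' theorem, the primes with $\log Q<\abs\pp\le Y$ contribute $O(1)$.
\end{proof}

We can now choose the traces which separate two fields. Fix a type $(F,S)$ and two distinct fields $k,k'$ admitted by it. Write $K_t'=k'(\lambda_t)$, $\chi_t=\chi_{K_t/k}$ and $\chi_t'=\chi_{K'_t/k'}$.

\begin{prop}\label{prop:traces}
Fix a positive integer $N$ and a finite set $\mathcal E$ of number fields. For large $T$ there are $\gg T^{9/10}$ elements $t\in\TT$ with $T<t\le2T$, $t\equiv2\pmod{N^2}$ and $K_t,K_t'\notin\mathcal E$, such that
\begin{enumerate}
\item $\abs{\Norm_{F/\Q}(t^2-4)}\asymp T^2$, and $t^2-4$ has bounded valuation at the primes of $S$,
\item $\sum_{\pp\mid t^2-4}1/\abs\pp\ll1$,
\item $\Reg_{K_t'}\gg\log T$,
\item $L(1,\chi_t)\asymp\log\log T$ and $L(1,\chi_t')\asymp1$.
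\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi=\chi_{k/F}$ and $\psi'=\chi_{k'/F}$. Let $\Sigma$ be the set of primes of $F$ dividing the integer $6N\Delta_k\Delta_{k'}\prod_{\pp\in S}\abs\pp$. At each $\pp\in\Sigma$, impose the inert condition of Lemma \ref{lem:local}.

Put $y=(\log T)/(20g)$. At each $\pp\notin\Sigma$ lying above a rational prime $p\le y$, require that $t^2-4$ be nonzero modulo $\pp$, with quadratic character $\psi(\pp)$. This can be arranged by taking $t\equiv z+z^{-1}$ with $z\ne\pm1$. Here $z$ is a nonzero element of the residue field if $\psi(\pp)=1$, and a norm one element of its quadratic extension if $\psi(\pp)=-1$.

All these conditions hold on a residue class modulo an integer $q\ll\prod_{p\le y}p\le4^y$, so that $q^g\ll T^{1/10}$. Lemma \ref{lem:box} gives $\gg T^{9/10}$ elements $t\in(T,2T]$ of this class with all $\abs{\sigma(t)}<1$. They lie in $\TT$, are congruent to $2$ modulo $N^2$, and satisfy (i). Outside $\Sigma$, the element $t^2-4$ has $O(\log T)$ prime factors, each of norm greater than $y$. This gives (ii).

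Both $\abs{\Delta_{K_t/k}}$ and $\abs{\Delta_{K_t'/k'}}$ are at most some $Q\asymp T^4$. Discard $t$ if
\begin{itemize}
\item $K_t$ or $K_t'$ lies in $\mathcal E$, or is an exception to Proposition \ref{prop:euler} for this $Q$, or
\item $L_t=L_{t_0}$ for some $t_0\in\TT$ with $\abs{t_0}\le T^{1/2}$.
\end{itemize}
This excludes $O(T^{1/2})$ fields $L_t$. For a given field, the numbers $\lambda_t$ are powers of the generator $\varepsilon>1$ of the positive norm one units of $L_t/F$. Since $\varepsilon+\varepsilon^{-1}\in\TT$, Lemma \ref{lem:box} shows that $\varepsilon$ is bounded away from $1$. So each field accounts for $O(1)$ values of $t\in(T,2T]$, and $\gg T^{9/10}$ values remain.

For (iii), let $\eta$ generate the norm one units of $K_t'/k'$ modulo torsion, with $\abs\eta>1$. Complex conjugation preserves $K_t'$ and has fixed field $L_t$. Hence $\abs\eta^2=\eta\bar\eta$ is a norm one unit of $L_t/F$. Its trace $t_0$ lies in $\TT$ and satisfies $L_{t_0}=L_t$, so $t_0>T^{1/2}$. Now apply Lemma \ref{lem:reg}.

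For (iv), note that $y\asymp\log Q$. A prime $\pp\notin\Sigma$ of $F$ with $\abs\pp\le y$ has character $\psi(\pp)$ in $L_t$. The primes of $k$ above $\pp$ therefore contribute $\psi(\pp)(1+\psi(\pp))/\abs\pp+O(\abs\pp^{-2})$ to the sum in Proposition \ref{prop:euler}. Those of $k'$ contribute $\psi(\pp)(1+\psi'(\pp))/\abs\pp+O(\abs\pp^{-2})$. As $\psi$ and $\psi\psi'$ are nontrivial,
\begin{align*}
\log L(1,\chi_t)&=\sum_{\abs\pp\le y}\frac{\psi(\pp)+1}{\abs\pp}+O(1)=\log\log y+O(1),\\
\log L(1,\chi'_t)&=\sum_{\abs\pp\le y}\frac{\psi(\pp)+\psi\psi'(\pp)}{\abs\pp}+O(1)=O(1).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:mult}}

We keep the notation of Proposition \ref{prop:traces}. Suppose that $M=\HH^3/\Gamma$ has type $(F,S)$ and field $k$, and that $\Gamma\supset\Gamma^1_\OO(N)$. If $t=2+N^2s$ with $s\in\OO_F$, then
\begin{equation}\label{eq:mu}
\mu_t=(\lambda_t-1)/N\qquad\text{satisfies}\qquad\mu_t^2-Ns\mu_t-s=0.
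\end{equation}
Thus $\OO_k[\mu_t]$ is an order of discriminant $(t^2-4)/N^2$. Any embedding of this order in $\OO$ sends $\lambda_t$ to an element of $\OO^1\cap(1+N\OO)$ of trace $t$.

\begin{prop}\label{prop:lower}
Suppose that $\mathcal E$ contains the quadratic extensions of $k$ unramified at all finite primes. For $t$ as in Proposition \ref{prop:traces},
\[ m_M(\ell_t)\gg\frac{T^2\log\log T}{\log T}. \]
\end{prop}

\begin{proof}
Let $R\subset K_t$ be the order which is maximal at the primes of $\Ram_f(B)$ and agrees with $\OO_k[\mu_t]$ at all other primes. By (i), its discriminant has norm $\asymp T^4$. By (ii), the product in \eqref{eq:class} is $\asymp1$. Since $\lambda_t\in R$, Lemma \ref{lem:reg} gives $\Reg_{K_t}[\OO_{K_t}^\times:R^\times]\ll\log T$. Hence (iv) and Theorem \ref{thm:eichler} give
\[ e(R)\gg h(R)\gg T^2\log\log T/\log T. \]
The images of $\lambda_t$ under inequivalent embeddings are nonconjugate hyperbolic elements of $\Gamma^1_\OO(N)$ of length $\ell_t$. A conjugacy class of $\Gamma$ contains at most $[\Gamma:\Gamma^1_\OO(N)]$ of them. By Lemma \ref{lem:hyp}(ii), the corresponding geodesics lie on totally geodesic surfaces.
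\end{proof}

The matching upper bound needs no congruence hypothesis.

\begin{prop}\label{prop:upper}
Let $M'=\HH^3/\Gamma'$ be arithmetic of type $(F,S)$, with field $k'$. There is a finite set of fields, depending only on $\Gamma'$, such that if $\mathcal E$ contains it and $t$ is as in Proposition \ref{prop:traces}, then
\[ m_{M'}(\ell_t)\ll\frac{T^2}{\log T}. \]
\end{prop}

\begin{proof}
Let $\OO'$ be a maximal order in the algebra $B'$ of $\Gamma'$, and put $\Gamma''=\Gamma'\cap\Gamma^1_{\OO'}$. After scaling, we may represent the finitely many cosets of $\Gamma''$ in $\Gamma'\subset B'^\times/k'^\times$ by elements of $\OO'$. Every element of $\Gamma'$ is then represented by some $x\in\OO'$ whose reduced norm $\nu$ lies in a fixed finite set $\mathcal N$. We require $\mathcal E$ to contain the fields $k'(\sqrt{-\nu})$ for $\nu\in\mathcal N$, and the quadratic extensions of $k'$ generated by a root of unity.

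Suppose that $x$ represents a class counted by $m_{M'}(\ell_t)$. Let $\alpha,\beta$ be its eigenvalues, with $\abs{\alpha/\beta}=e^{\ell_t}=\lambda_t^2$. By Lemma \ref{lem:hyp}(i), $\alpha/\beta=\zeta\lambda_t^2$ for a root of unity $\zeta$. So $k'(\alpha)$ contains a power of $\lambda_t$, and therefore equals $K_t'$. Now $\zeta\in K_t'$ has relative norm one. It lies in $k'$ because $K_t'\notin\mathcal E$, so $\zeta=\pm1$. If $\zeta=-1$, then $(\alpha-\beta)^2=-\nu t^2$ and $K_t'=k'(\sqrt{-\nu})$, which has been excluded. Thus $\zeta=1$, and
\[ (\tr x)^2=\nu t^2,\qquad(\alpha-\beta)^2=\nu(t^2-4). \]
In particular there are at most $2\,\#\mathcal N$ possible characteristic polynomials for $x$.

Fix one of them, and let $\ff_0$ be the conductor of $\OO_{k'}[\alpha]$, so that $\ff_0^2\Delta_{K_t'/k'}=\nu(t^2-4)\OO_{k'}$. Each $x\in\OO'$ with this polynomial determines an optimal embedding of an order whose conductor divides $\ff_0$. By Theorem \ref{thm:eichler} and \eqref{eq:class}, the number of $\OO'^\times$-conjugacy classes of such $x$ is
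\[ \ll\frac{\abs{\Delta_{K_t'/k'}}^{1/2}L(1,\chi_t')}{\Reg_{K_t'}}\sum_{\ff\mid\ff_0}\abs\ff\prod_{\pp\mid\ff}\left(1+\frac1{\abs\pp}\right). \]
The sum is at most $\abs{\ff_0}\prod_{\pp\mid\ff_0}(1-1/\abs\pp)^{-2}$, which is $\ll\abs{\ff_0}$ by (ii). By (i), (iii) and (iv), the whole expression is $\ll T^2/\log T$. Finally, $\Gamma''$ has finite index in $\OO'^\times/\OO_{k'}^\times$. So each $\OO'^\times$-class splits into boundedly many $\Gamma''$-classes, and accounts for boundedly many $\Gamma'$-classes.
\end{proof}

We now prove Theorem \ref{thm:mult}. Suppose that $M$ and $M'$ are not commensurable.

Assume first that $M'$ is arithmetic, and either has no totally geodesic surface or has a type different from that of $M$. By Proposition \ref{prop:type}, one of the two spectra contains a length $\ell$ no rational multiple of which lies in the other. The lengths $\ell,2\ell,3\ell,\dots$ then have the required property.

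Assume next that $M'$ is arithmetic of the same type as $M$. Its field $k'$ differs from $k$, since otherwise the two quaternion algebras would be isomorphic. Choose $\mathcal E$ to satisfy Propositions \ref{prop:lower} and \ref{prop:upper}. As $\ell_t=2\log T+O(1)$, we obtain arbitrarily large $\ell$ with
\begin{equation}\label{eq:gap}
m_M(\ell)\gg\frac{e^\ell\log\ell}{\ell}\qquad\text{and}\qquad m_{M'}(\ell)\ll\frac{e^\ell}{\ell}.
\end{equation}

Finally, assume that $M'$ is not arithmetic. Apply Propositions \ref{prop:traces} and \ref{prop:lower} with any admissible $k'\ne k$. By Lemma \ref{lem:nonarith}, the sum of $m_{M'}(\ell_t)$ over the resulting $\gg T^{9/10}$ traces is $O(T^2)$. One of them therefore has $m_{M'}(\ell_t)\ll T^{11/10}$, and \eqref{eq:gap} holds again. This proves the theorem.\qed

\section{Proof of Theorem \ref{thm:sets}}

We use the following consequence of a theorem of Chinburg and Friedman.

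\begin{thm}[{\cite[Theorem 3.3]{CF}}]\label{thm:CF}
Let $R$ be an $\OO_k$-order in a quadratic field extension $K/k$ which embeds in $B$. Then $R$ embeds in every maximal order of $B$, unless $B$ and $K/k$ are both unramified at all finite primes and every prime dividing the discriminant of $R$ splits in $K$.
\end{thm}

Proposition \ref{prop:type} gives (i)$\Leftrightarrow$(ii) and (iii)$\Rightarrow$(i). So assume that the $M_i$ all have type $(F,S)$. Let $k_i$ and $B_i$ be their fields and algebras, and choose maximal orders $\OO_i\subset B_i$. We show that for a suitable $N\ge3$, each $M_i'=\HH^3/\Gamma^1_{\OO_i}(N)$ is a manifold whose set of totally geodesic lengths is
\begin{equation}\label{eq:set}
\{\ell_t:t\in\TT(F,S),\ t\equiv2\pmod{N^2}\}.
\end{equation}

Let $\gamma=1+Nx\in\OO_i^1$ with $x\in\OO_i$. From $\nrd\gamma=1$ we get $\tr\gamma=2-N^2\nrd x$. An eigenvalue $\lambda$ of $\gamma$ is congruent to $1$ modulo $N$ in the ring of all algebraic integers, and the only root of unity with this property is $1$. Hence the group is torsion free. If a power of $\gamma$ is hyperbolic, then $\lambda/\bar\lambda$ is a root of unity congruent to $1$ modulo $N$, so $\gamma$ is itself hyperbolic. By Lemma \ref{lem:hyp}(i), every totally geodesic length of $M_i'$ belongs to \eqref{eq:set}.

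For the reverse inclusion, by \eqref{eq:mu} and Lemma \ref{lem:hyp}(ii) it suffices to embed $\OO_{k_i}[\mu_t]$ in $\OO_i$ for each $t$ in \eqref{eq:set}. If $S\ne\emptyset$, Theorem \ref{thm:CF} does this for every $N$.

If $S=\emptyset$, the theorem applies except possibly for the finitely many pairs $(i,L)$, with $L$ of the form $L_t$, such that $k_iL/k_i$ is unramified at all finite primes. For each such pair choose a prime of $k_i$ inert in $k_iL$. Let $b$ be the product of the rational primes below the chosen primes. A theorem of Chevalley \cite{Chevalley} says that each finite index subgroup of $\OO_L^\times$ contains all units congruent to $1$ modulo some integer coprime to $b$. So we can choose $N\geq3$ coprime to $b$ such that, in each of these fields $L$, every unit congruent to $1$ modulo $N$ is congruent to $1$ modulo $b$. If $L_t=L$, it follows that $b$ divides $\mu_t$. The discriminant of $\OO_{k_i}[\mu_t]$ is then divisible by an inert prime, and Theorem \ref{thm:CF} again gives the embedding. This proves (iii).

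When $S\ne\emptyset$ the manifolds are closed, and $N=3$ works for all of the infinitely many fields $k$ at once. For a cusped family take $F=\Q$, $S=\emptyset$, $N=3$ and $\OO=\mathrm M_2(\OO_k)$, with $k$ any imaginary quadratic field. Every trace in \eqref{eq:set} is then realized by a matrix
\[ \begin{pmatrix}1+9s&3\\3s&1\end{pmatrix},\qquad s\in\Z\setminus\{0\}. \]
This completes the proof.\qed

\section{Proof of Theorem \ref{thm:short}}

For a finite set $S$ of primes of $F$, put $w(S)=\prod_{\pp\in S}(\abs\pp-1)/2$. Let $k$ be a quadratic extension of $F$ with one complex place, and let $K/k$ be a quadratic extension different from its complex conjugate $\bar K$. Let $\PP(k,K)$ be the set of primes of $F$ which split in $k$ into two primes neither of which splits in $K$. As in \cite[\S5]{LMP}, the Chebotarev theorem applied to $K\bar K$ shows that $\PP(k,K)$ has density $1/8$, with the usual error terms.

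\begin{lem}\label{lem:count}
For fixed $j\ge0$, the number of $S\subset\PP(k,K)$ with $\#S\ge j$ and $w(S)\le X$ is $\asymp X/(\log X)^{3/4}$ as $X\to\infty$.
\end{lem}

\begin{proof}
Removing finitely many primes, or requiring $S$ to contain $j$ fixed primes, affects only the constants. So we may assume that $j=0$ and that $w(\pp)\ge2$ for every prime. We have
\[ \sum_{w(S)\le X}\frac1{w(S)}\asymp(\log X)^{1/4}. \]
The upper bound here follows from $\prod_{w(\pp)\le X}(1+1/w(\pp))\asymp(\log X)^{1/4}$. For the lower bound, use only primes with $w(\pp)\le X^\delta$. With respect to the weights $1/w(S)$, the mean of $\log w(S)$ is then $O(\delta\log X+1)$. For small fixed $\delta$, at least half of the total weight therefore comes from $w(S)\le X$.

By Chebyshev's estimate,
\[ \sum_{w(S)\le X}\log w(S)\le\sum_{w(S')\le X}\ \sum_{w(\pp)\le X/w(S')}\log w(\pp)\ll X(\log X)^{1/4}. \]
Only $O(X^{1/2}(\log X)^{1/4})$ sets have $w(S)\le X^{1/2}$, so the upper bound of the lemma follows. For the lower bound, take $S=S'\cup\{\pp\}$ with $w(S')\le X^{1/3}<w(\pp)\le X/w(S')$. Each $S'$ allows $\gg X/(w(S')\log X)$ choices of $\pp$, and we sum over $S'$.
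\end{proof}

We first prove the lower bound in Theorem \ref{thm:short}. Take $k=\Q(i)$, $\tau=1+i$ and $K=k(\sqrt{\tau^2-4})$. Since $\tau^2-4=-2(2-i)$, the extension $K/k$ ramifies at $2-i$ but not at $2+i$. Hence $K\ne\bar K$, and no power of a root of $X^2-\tau X+1$ is real. An element of trace $\tau$ has length $\ell$ given by
\[ 4\cosh\ell=\abs\tau^2+\abs{\tau^2-4}=2+\sqrt{20}, \]
so $\ell<11/10$. By Lemma \ref{lem:hyp}(i), its axis lies in no closed plane.

Choose $j\geq1$ with $2^{j-1}\ge n$, and let $S\subset\PP(k,K)\setminus\{5\}$ have at least $j$ elements. Let $B$ be the algebra over $k$ ramified at the primes above $S$, and let $\OO$ be a maximal order. By Theorem \ref{thm:CF}, $\OO^1$ contains an element of trace $\tau$.

Let $\Gamma_0$ be the normalizer of $\OO$ in $B^\times/k^\times$. Since $k$ has class number one, the quotient $W$ of $\Gamma_0$ by the image of $\OO^\times$ is $(\Z/2\Z)^{2\#S}$. It has one generator for each two-sided prime $\mathfrak P$ of $\OO$ above a ramified prime. That generator acts by the nontrivial automorphism on the field $\OO/\mathfrak P$, and trivially on the other such fields. An element of $\OO^1$ of trace $\tau$ reduces, in each $\OO/\mathfrak P$, to one of the two roots of $X^2-\tau X+1$. The group $W$ acts simply transitively on the possible patterns of roots.

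Let $\Gamma\subset\Gamma_0$ be the preimage of a subgroup of index $2^j$ in $W$. The elements of $\OO^1$ of trace $\tau$ then fall into at least $2^j$ classes under $\Gamma$. Two such elements with the same axis are equal or mutually inverse, so there are at least $2^{j-1}\ge n$ inequivalent axes. The primitive geodesics along these axes satisfy (ii), and (i) holds by Theorem \ref{thm:MR}. Borel's formula \cite{Borel} gives $\Gamma^1_\OO$ covolume $\asymp\prod_{p\in S}(p-1)^2$, so $\Gamma$ has covolume $\ll2^jw(S)^2$. Distinct sets $S$ give distinct commensurability classes, and Lemma \ref{lem:count} gives the lower bound.

For the upper bound, let $M$ be one of the orbifolds in the theorem, with field $k$ and type $(F,S)$. Let $\gamma$ represent one of the geodesics in (ii). By Lemma \ref{lem:hyp}(ii), no power of $\gamma$ is hyperbolic. The trace $\tau$ of $\gamma^2$ is a nonreal algebraic integer of degree at most $D$, whose conjugates are bounded in terms of $x_0$. So there are finitely many possibilities for $\tau$. Every proper subfield of $k$ is totally real, so $k=\Q(\tau)$.

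Let $\lambda$ be an eigenvalue of $\gamma^2$. Then $K=k(\lambda)$ is a totally imaginary quadratic extension of $k$ which embeds in $B$. If $K=\bar K$, then $\lambda$ and $\bar\lambda$ are norm one units of $K/k$ with the same absolute value. As these units have rank one, $\lambda/\bar\lambda$ would be a root of unity and a power of $\gamma$ would be hyperbolic. Hence $K\ne\bar K$, and $S\subset\PP(k,K)$ for one of finitely many pairs $(k,K)$. Borel's formula for the least covolume in a commensurability class \cite{Borel} (see \cite[Chapter 11]{MR}) shows that $M$ has volume $\gg_kw(S)^2$. The upper bound now follows from Lemma \ref{lem:count}.\qed

\end{document}
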